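\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\usepackage[title]{appendix}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\let\Pr\relax
\DeclareMathOperator{\Pr}{\mathbb{P}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\KL}[2]{D\left(#1\,\middle\Vert\,#2\right)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bw}{{\boldsymbol{w}}}
\newcommand{\bN}{{\boldsymbol{N}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\bnu}{{\boldsymbol{\nu}}}
\newcommand{\btheta}{{\boldsymbol{\theta}}}
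\newcommand{\bTheta}{{\boldsymbol{\Theta}}}
\newcommand{\blambda}{{\boldsymbol{\lambda}}}

\title{\textbf{Best Markovian Arm Identification:\\ A Short Proof with the Optimal Constant}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the lower and upper bounds of Moulos (2019) on the sample complexity of best Markovian arm identification, and of the concentration inequality behind the upper bound. The proof needs no renewal theory, no perturbation theory, and no result from the IID analysis of Track-and-Stop. One random variable per arm controls both the error probability and the stopping time, and the rest of the upper bound is deterministic. The argument also sharpens the theorem. The original strategy, known to be within a factor $4\alpha$ of the lower bound, is off by a factor of exactly two, and changing an additive constant in its threshold makes it asymptotically optimal.
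\end{abstract}

\section{Introduction}

This paper is concerned with finding, among $K$ independent Markov chains, the one with the largest stationary mean reward. The chains are called arms. In each round a learner advances one arm by one step and sees the reward of its new state, while the other arms do not move. The learner has to name the best arm with error probability at most $\delta$, and wants to stop early.

\citet{M19} showed that, as $\delta\to0$, this takes at least $(T^*+o(1))\log\frac1\delta$ rounds on average, for an explicit instance specific constant $T^*$. He also showed that, in an exponential family of Markov chains, a Track-and-Stop strategy with a parameter $\alpha>1$ takes at most $(4\alpha T^*+o(1))\log\frac1\delta$ rounds. Our aim is to prove this characterization simply.

\subsection{Contributions}

We prove all three theorems of \citet{M19}, under the same hypotheses and with the same numbering: the lower bound (Theorem~\ref{thm:lower}), the concentration inequality (Theorem~\ref{thm:conc}) and the upper bound (Theorem~\ref{thm:upper}). For the original strategy we replace $4\alpha$ by the exact value $2$. For a smaller threshold we obtain the value $1$, which to our knowledge is new for this model.

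The original proof goes through thirteen lemmas and then refers to \citet{GK16} for the optimal proportions, the tracking rule and the expected stopping time. Ours has five lemmas, which include those steps. Beyond elementary analysis and probability it uses only the Perron--Frobenius theorem and the log-sum inequality. The savings are as follows.

\begin{itemize}
\item In the lower bound, regeneration blocks and Wald's identity are replaced by the observation that a path enters and leaves a state equally often, up to one.
\item For the exponential family we need no analytic dependence of eigenvectors, no second derivatives, and no limiting chains at $\theta=\pm\infty$. The uniform bound on the eigenvector is read off from the eigenvector equation.
\item In the upper bound, one variable $W_a$ per arm replaces the separate deviation arguments for correctness, termination and expected sample complexity. An error forces $W_a+W_b$ to be large for two distinct arms. On every sample path, the stopping time is at most its main term plus a constant plus $\max_a W_a^8$.
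\item Uniqueness and continuity of the optimal proportions follow from concavity, without solving the optimization problem.
\end{itemize}

\subsection{Related Work}

The closest work is \citet{M19}, from which we take the model and the strategy. In the IID setting, Track-and-Stop and the constant $T^*$ are due to \citet{GK16}. We keep the outline of their analysis: exploration makes the means accurate on a window of times, so the proportions become accurate, so the stopping statistic grows linearly. The reduction of $T^*$ to pairs of arms, the equality of the pairwise terms at the optimum, and the expression of the statistic as a Jensen gap are also theirs. Later analyses for IID arms include \citet{DK19} and \citet{DS26}.

Controlling all sample means by one light-tailed supremum is a device of \citet{QKR17}, which is also used by \citet{JDBHK22}. We measure the supremum in units of divergence, so that the same variable gives a sharp error bound. Bounding the deviations of several arms jointly, in order to avoid a loss in the threshold, goes back to \citet{MCP14}; see also \citet{KK21}.

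Our lower bound combines the change of measure of \citet{LR85} and \citet{GK16} with approximate conservation of flow. The latter was used by \citet{AGP21} for Markov decision processes, and by \citet{KTMT23}, who obtain matching bounds in a different model, with restless arms and observed states. Another alternative to renewal theory is the Poisson equation, which \citet{SSABK26} use for sequential tests on one chain.

Exponential families of stochastic matrices originate with \citet{Miller61}. The likelihood ratio in our proof of Theorem~\ref{thm:conc} is classical, and is the exponential martingale used in \citet{M20}. The main difficulty in that theorem is the uniform bound on the eigenvector. Both \citet{MA19} and \citet{M19} obtain it by extending Perron--Frobenius theory to a reducible limit matrix and perturbing around that matrix. Lemma~\ref{lem:ratio} avoids both steps.

\section{Problem Formulation}

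\subsection{One-Parameter Family of Markov Chains}\label{sec:family}

Let $S$ be a finite set, $f:S\to\R$ a nonconstant reward function, and $\Theta\subseteq\R$. Each $\theta\in\Theta$ specifies an initial distribution $q_\theta$ and an irreducible stochastic matrix $P_\theta$ on $S$. We assume that the supports of $q_\theta$ and of $P_\theta$ do not depend on $\theta$. Write $\pi_\theta$ for the stationary distribution and $\mu(\theta)=\sum_x\pi_\theta(x)f(x)$ for the stationary mean. The Kullback--Leibler divergence rate is
\[
\KL{\theta}{\lambda}=\sum_{x,y}\pi_\theta(x)P_\theta(x,y)\log\frac{P_\theta(x,y)}{P_\lambda(x,y)} .
\]
Sums of this kind run over the common support. The rate is finite and nonnegative, and it vanishes only if $P_\theta=P_\lambda$.

A configuration $\btheta\in\Theta^K$, with $K\ge2$, specifies independent chains $(X^a_n)_{n\ge0}$ with parameters $\theta_a$ and rewards $Y^a_n=f(X^a_n)$. We put $\mu_a=\mu(\theta_a)$ and $\bmu=(\mu_1,\dots,\mu_K)$. Let $\bTheta$ be the set of configurations in which a single arm $a^*(\btheta)$ has the largest mean.

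\subsection{Best Markovian Arm Identification with Fixed Confidence}

We regard the chains as drawn in advance. In round $t$ a strategy uses its past observations to select an arm $A_t$, and reads the first unread reward of that arm. The states themselves are hidden. Let $N_a(t)=\#\{s\le t:A_s=a\}-1$, so that after $t$ rounds the rewards read from arm $a$ are $Y^a_0,\dots,Y^a_{N_a(t)}$. At a stopping time $\tau$ the strategy outputs an arm $\hat a$.

\begin{definition}[$\delta$-PC]
Let $\delta\in(0,1)$. A strategy is $\delta$-PC if $\E_\blambda[\tau]<\infty$ and $\Pr_\blambda(\hat a\ne a^*(\blambda))\le\delta$ for every $\blambda\in\bTheta$.
\end{definition}

\section{Lower Bound on the Sample Complexity}

Let $\Delta$ be the set of probability vectors on the arms. For $\btheta\in\bTheta$, put $\Alt(\btheta)=\{\blambda\in\bTheta:a^*(\blambda)\ne a^*(\btheta)\}$ and define $T^*(\btheta)\in[0,\infty]$ by
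\[
T^*(\btheta)^{-1}=\sup_{\bw\in\Delta}\ \inf_{\blambda\in\Alt(\btheta)}\ \sum_{a=1}^K w_a\KL{\theta_a}{\lambda_a}.
\]

\begin{theorem}\label{thm:lower}
Consider any family as in Section~\ref{sec:family}. For each $\delta$, let $\tau_\delta$ be the stopping time of a $\delta$-PC strategy. Then for every $\btheta\in\bTheta$,
\[
\liminf_{\delta\to0}\frac{\E_\btheta[\tau_\delta]}{\log\frac1\delta}\ge T^*(\btheta).
\]
\end{theorem}

The proof is in Appendix~\ref{app:lower}. Its idea is that, on the scale $\log\frac1\delta$, the expected numbers of visits of an arm to the states form an invariant measure. They are therefore proportional to the stationary distribution, whatever the strategy does.

\section{One-Parameter Exponential Family of Markov Chains}

\subsection{Definition and Basic Properties}

Let $m<M$ be the extreme values of $f$, and let $S_m$ and $S_M$ be the sets of states where they are attained. Fix an irreducible stochastic matrix $P$, and let $p$ be its smallest positive entry. Following \citet{M19}, we assume for both $S'=S_m$ and $S'=S_M$ that the restriction of $P$ to $S'$ is irreducible (so nonzero, if $S'$ is a single state), and that every state outside $S'$ has a transition into $S'$. We use this only through the following consequence.
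\begin{equation}\label{eq:path}
\parbox{0.82\textwidth}{From any $x\in S$ to any $y\in S'$ there is a path of positive probability, with between $1$ and $|S|-1$ steps, each of which ends in $S'$.}
\end{equation}

We need the Perron--Frobenius theorem in this form \citep[Section~8.4]{HJ13}: an irreducible nonnegative matrix has exactly one nonnegative right eigenvector whose entries sum to one, and this vector and its eigenvalue are positive. Both depend continuously on the irreducible matrix, because any limit point of such eigenvectors is such an eigenvector of the limiting matrix. By transposition, stationary distributions are continuous too.

For $\theta\in\Theta=\R$, let $v_\theta$ and $e^{A(\theta)}$ be this eigenvector and eigenvalue for the matrix $P(x,y)e^{\theta f(y)}$, so that
\begin{equation}\label{eq:eig}
e^{A(\theta)}v_\theta(x)=\sum_yP(x,y)e^{\theta f(y)}v_\theta(y).
\end{equation}
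From now on the arms come from the exponential family
\[
P_\theta(x,y)=P(x,y)\,e^{\theta f(y)-A(\theta)}\,\frac{v_\theta(y)}{v_\theta(x)},
\]
with arbitrary positive initial distributions $q_\theta$. This is a family in the sense of Section~\ref{sec:family}. With $h=\log(v_\lambda/v_\theta)$, on the support of $P$ we have
\begin{equation}\label{eq:llr}
\log\frac{P_\lambda(x,y)}{P_\theta(x,y)}=(\lambda-\theta)f(y)-A(\lambda)+A(\theta)+h(y)-h(x).
\end{equation}
For $\nu\in[m,M]$ and $\lambda\in\R$ define
\[
A^*(\nu)=\sup_{\theta\in\R}\{\theta\nu-A(\theta)\},\qquad
d(\nu,\lambda)=A^*(\nu)-\lambda\nu+A(\lambda)\ge0 .
\]
The properties we need are proved in Appendix~\ref{app:family}.

\begin{lemma}\label{lem:family}\hfill
\begin{enumerate}[label=(\alph*)]
\item $A'=\mu$, and $\mu$ is a continuous increasing bijection from $\R$ onto $(m,M)$.
\item $A^*$ is finite and continuous on $[m,M]$.
\item $d(\nu,\lambda)=0$ if and only if $\nu=\mu(\lambda)$. Moreover $d(\mu(\theta),\lambda)=\KL{\theta}{\lambda}$.
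\end{enumerate}
\end{lemma}

Thus $d(\nu,\lambda)$ is the divergence rate that \citet{M19} writes in mean parameters as $\KL{\nu}{\mu(\lambda)}$, including its continuous extension to $\nu=m$ and $\nu=M$.

\subsection{Concentration for Markov Chains}

The next lemma bounds the term $h(y)-h(x)$ in \eqref{eq:llr}. After that, Chernoff's argument works as for IID rewards. Both proofs are in Appendix~\ref{app:conc}.

\begin{lemma}\label{lem:ratio}
The constant $C=\sup_{\theta,x,y}v_\theta(y)/v_\theta(x)$, which depends only on $P$ and $f$, is finite. If $P$ is positive, then $C\le\max_{x,y,z}P(y,z)/P(x,z)$.
\end{lemma}

In everything that follows, $C$ may be replaced by any larger constant.

\begin{theorem}\label{thm:conc}
Let $(X_n)_{n\ge0}$ have transition matrix $P_\theta$ and any initial distribution, and let $\bar Y_n=\frac1n\sum_{k=1}^nf(X_k)$. For $n\ge1$ and $\nu\in[\mu(\theta),M]$,
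\[
\Pr_\theta(\bar Y_n\ge\nu)\le C^2e^{-n\,d(\nu,\theta)} .
\]
The same bound holds for $\Pr_\theta(\bar Y_n\le\nu)$ when $\nu\in[m,\mu(\theta)]$.
\end{theorem}

\section{Upper Bound on the Sample Complexity: the Track-and-Stop Strategy}

The sampling rule and the stopping rule are built from the same function. Given weights $w,w'\ge0$ and means $\nu,\nu'\in[m,M]$, let $\bar\nu=(w\nu+w'\nu')/(w+w')$, with $\bar\nu=\nu$ if both weights vanish. Put
\[
J(w,\nu;w',\nu')=wA^*(\nu)+w'A^*(\nu')-(w+w')A^*(\bar\nu).
\]
This function is nonnegative by convexity, continuous by Lemma~\ref{lem:family}(b), and homogeneous of degree one in the weights. Expanding the definition of $d$, and using $w(\nu-\bar\nu)=-w'(\nu'-\bar\nu)$, gives
\begin{equation}\label{eq:identity}
\begin{aligned}
w\,d(\nu,\lambda)+w'd(\nu',\lambda')
={}&J(w,\nu;w',\nu')+w\,d(\bar\nu,\lambda)+w'd(\bar\nu,\lambda')\\
&+w(\nu-\bar\nu)(\lambda'-\lambda).
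\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{eq:J}
J(w,\nu;w',\nu')\le w\,d(\nu,\lambda)+w'd(\nu',\lambda')\qquad\text{if $\nu\ge\nu'$ and $\lambda\le\lambda'$}.
\end{equation}

Whenever $\btheta\in\bTheta$ is fixed, we label the arms so that $a^*(\btheta)=1$. For $\bw\in\R_{\ge0}^K$ and $\bnu\in[m,M]^K$ we then write
\[
G(\bw,\bnu)=\min_{b\ne1}J(w_1,\nu_1;w_b,\nu_b).
\]
The results of this section are proved in Appendix~\ref{app:upper}.

\begin{lemma}\label{lem:weights}
For $\btheta\in\bTheta$ and $\bw\in\Delta$,
\[
\inf_{\blambda\in\Alt(\btheta)}\sum_aw_a\KL{\theta_a}{\lambda_a}=G(\bw,\bmu).
\]
This function has a unique maximizer $\bw^*(\bmu)$ in $\Delta$, which is continuous in $\bmu$. The maximum $1/T^*(\btheta)$ is positive and finite.
\end{lemma}

\subsection{Sampling Rule: Tracking the Optimal Proportions}

The first $2K$ rounds sample each arm twice. For $t\ge2K$ let
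\[
\bar Y^a_n=\frac1n\sum_{k=1}^nY^a_k,\qquad
\hat\mu_a(t)=\bar Y^a_{N_a(t)},\qquad
\hat\bw(t)=\bw^*(\hat\bmu(t)).
\]
If $\hat\bmu(t)$ has a tie for its maximum, or a coordinate equal to $m$ or $M$, then $\hat\bw(t)$ may be any element of $\Delta$. With $U_t=\{a:N_a(t)<\sqrt t-K/2\}$, the next arm is
\[
A_{t+1}\in
\begin{cases}
\argmin_{a\in U_t}N_a(t)&\text{if }U_t\ne\emptyset,\\[2pt]
\argmax_a\{\hat w_a(t)-N_a(t)/t\}&\text{otherwise}.
\end{cases}
\]
This rule does not involve $\delta$, and in the analysis we let it run forever.

\subsection{Stopping Rule: Chernoff's Rule with Two Thresholds}

If $\hat\mu_a(t)\ge\hat\mu_b(t)$, define
\[
Z_{a,b}(t)=-Z_{b,a}(t)=J\big(N_a(t),\hat\mu_a(t);N_b(t),\hat\mu_b(t)\big).
\]
By \eqref{eq:identity}, this is the usual statistic $N_a\KL{\hat\mu_a}{\hat\mu_{a,b}}+N_b\KL{\hat\mu_b}{\hat\mu_{a,b}}$ in mean parameters, where $\hat\mu_{a,b}$ is the pooled sample mean. Fix $\alpha>1$, and for $\gamma>0$ let
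\[
\tau(\gamma)=\inf\Big\{t\ge2K:\ \max_a\min_{b\ne a}Z_{a,b}(t)>2\alpha\log t+\gamma\Big\}.
\]
Put $B=2\alpha C^2/(\alpha-1)$, and let $u_\delta$ be the positive solution of $(1+u)e^{-u}=\delta/K$. We consider two values of $\gamma$:
\[
\gamma_\delta=2\log\frac{KB}{\delta},\qquad\qquad \gamma'_\delta=2\log B+u_\delta .
\]
As $\delta\to0$ we have $\gamma_\delta\sim2\log\frac1\delta$ and $\gamma'_\delta\sim\log\frac1\delta$. The first value gives the threshold $2\log(KBt^\alpha/\delta)$. So $\tau(\gamma_\delta)$ is the stopping time $\tau_{\alpha,\delta}$ of the $(\alpha,\delta)$-Track-and-Stop strategy of \citet{M19}.

\begin{remark}
We have corrected two misprints in that paper. Its displayed definition of $Z_{a,b}$ is divided by $N_a+N_b$, which would make the statistic bounded; its proofs use the statistic above. Its upper bound is stated for $\alpha\in(1,e/4]$, which is empty; we treat every $\alpha>1$.
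\end{remark}

\subsection{Decision Rule: Best Sample Mean}

The strategy outputs the arm $a$ that meets the stopping condition. The threshold is positive, so this arm has strictly the largest sample mean.

\subsection{Sample Complexity Analysis}

Fix $\btheta\in\bTheta$. Randomness enters the analysis only through
\[
W_a=\sup_{n\ge1}\big\{n\,d(\bar Y^a_n,\theta_a)-\alpha\log n\big\}\ge0,\qquad W=\max_aW_a .
\]
Each $W_a$ is a function of the $a$-th chain alone. Hence $W_1,\dots,W_K$ are independent and do not depend on the strategy. By definition,
\begin{equation}\label{eq:W}
N_a(t)\,d(\hat\mu_a(t),\theta_a)\le W_a+\alpha\log t\qquad\text{for all }t\ge2K .
\end{equation}

\begin{lemma}\label{lem:tail}
$\Pr_\btheta(W_a>u)\le Be^{-u}$ for all $u\ge0$.
\end{lemma}

The second ingredient holds on every sample path.

\begin{lemma}\label{lem:pathwise}
For every $T>T^*(\btheta)$ there is a nonrandom $t_0$ such that
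\[
\tau(\gamma)\le T\gamma+W^8+t_0\qquad\text{for all }\gamma>0 .
\]
\end{lemma}

These two lemmas give both the correctness and the sample complexity.

\begin{proposition}\label{prop:PC}
Let $\alpha>1$ and $\delta\in(0,1)$. With either $\gamma=\gamma_\delta$ or $\gamma=\gamma'_\delta$, the strategy is $\delta$-PC.
\end{proposition}

\begin{theorem}\label{thm:upper}
Let $\alpha>1$ and $\btheta\in\bTheta$. The $(\alpha,\delta)$-Track-and-Stop strategy satisfies
\[
\lim_{\delta\to0}\frac{\E_\btheta[\tau(\gamma_\delta)]}{\log\frac1\delta}=2\,T^*(\btheta)<4\alpha\,T^*(\btheta),
\]
and with the second threshold it attains the lower bound:
\[
\lim_{\delta\to0}\frac{\E_\btheta[\tau(\gamma'_\delta)]}{\log\frac1\delta}=T^*(\btheta).
\]
\end{theorem}

\begin{thebibliography}{99}

\bibitem[Al Marjani et al.(2021)]{AGP21}
Al Marjani, A., Garivier, A., and Proutiere, A. (2021).
Navigating to the best policy in Markov decision processes. \emph{NeurIPS}. arXiv:2106.02847.

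\bibitem[Degenne and Koolen(2019)]{DK19}
Degenne, R. and Koolen, W.~M. (2019).
Pure exploration with multiple correct answers. \emph{NeurIPS}. arXiv:1902.03475.

\bibitem[Degenne and Serr\'e(2026)]{DS26}
Degenne, R. and Serr\'e, G. (2026).
The optimal rates of sequential testing and bandit identification. arXiv:2612.05673.

\bibitem[Garivier and Kaufmann(2016)]{GK16}
Garivier, A. and Kaufmann, E. (2016).
Optimal best arm identification with fixed confidence. \emph{COLT}. arXiv:1602.04589.

\bibitem[Horn and Johnson(2013)]{HJ13}
Horn, R.~A. and Johnson, C.~R. (2013).
\emph{Matrix Analysis}, second edition. Cambridge University Press.

\bibitem[Jourdan et al.(2022)]{JDBHK22}
Jourdan, M., Degenne, R., Baudry, D., de Heide, R., and Kaufmann, E. (2022).
Top two algorithms revisited. \emph{NeurIPS}. arXiv:2206.05979.

\bibitem[Karthik et al.(2023)]{KTMT23}
Karthik, P.~N., Tan, V.~Y.~F., Mukherjee, A., and Tajer, A. (2023).
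Optimal best arm identification with fixed confidence in restless bandits. arXiv:2310.13393.

\bibitem[Kaufmann and Koolen(2021)]{KK21}
Kaufmann, E. and Koolen, W.~M. (2021).
Mixture martingales revisited with applications to sequential tests and confidence intervals. \emph{Journal of Machine Learning Research}, 22.

\bibitem[Lai and Robbins(1985)]{LR85}
Lai, T.~L. and Robbins, H. (1985).
Asymptotically efficient adaptive allocation rules. \emph{Advances in Applied Mathematics}, 6:4--22.

\bibitem[Magureanu et al.(2014)]{MCP14}
Magureanu, S., Combes, R., and Proutiere, A. (2014).
Lipschitz bandits: regret lower bounds and optimal algorithms. \emph{COLT}.

\bibitem[Miller(1961)]{Miller61}
Miller, H.~D. (1961).
A convexity property in the theory of random variables defined on a finite Markov chain. \emph{Annals of Mathematical Statistics}, 32:1260--1270.

\bibitem[Moulos(2019)]{M19}
Moulos, V. (2019).
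Optimal best Markovian arm identification with fixed confidence. \emph{NeurIPS}. arXiv:1912.00636.

\bibitem[Moulos(2020)]{M20}
Moulos, V. (2020).
Finite-time analysis of round-robin Kullback-Leibler upper confidence bounds for optimal adaptive allocation with multiple plays and Markovian rewards. arXiv:2001.11201.

\bibitem[Moulos and Anantharam(2019)]{MA19}
Moulos, V. and Anantharam, V. (2019).
Optimal Chernoff and Hoeffding bounds for finite state Markov chains. arXiv:1907.04467.

\bibitem[Qin et al.(2017)]{QKR17}
Qin, C., Klabjan, D., and Russo, D. (2017).
Improving the expected improvement algorithm. \emph{NeurIPS}.

\bibitem[Sethi et al.(2026)]{SSABK26}
Sethi, A., Sagar, K.~S., Agrawal, S., Basu, D., and Karthik, P.~N. (2026).
Asymptotically optimal sequential testing with Markovian data. arXiv:2602.17587.

\end{thebibliography}

\begin{appendices}

\section{Lower Bound on the Sample Complexity}\label{app:lower}

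\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Call the limit inferior $L$. There is nothing to prove unless $L<\infty$ and $\Alt(\btheta)\ne\emptyset$.

Let $n_a(x)$ be the expected number, under $\btheta$, of transitions of arm $a$ out of state $x$ during the first $\tau_\delta$ rounds. Whether round $t+1$ makes such a transition is determined by the states visited in the first $t$ rounds. By the Markov property and summation over $t$, the expected number of transitions from $x$ to $y$ is therefore $n_a(x)P_{\theta_a}(x,y)$. Along any path, the numbers of transitions into $y$ and out of $y$ differ by at most one. Hence
\begin{equation}\label{eq:flow}
\Big|\sum_xn_a(x)P_{\theta_a}(x,y)-n_a(y)\Big|\le1 .
\end{equation}
Since $\sum_{a,x}n_a(x)\le\E_\btheta[\tau_\delta]$, there is a sequence $\delta\to0$ along which every $n_a(x)/\log\frac1\delta$ converges and the limits sum to at most $L$. By \eqref{eq:flow}, the limit vector of arm $a$ is invariant for $P_{\theta_a}$. By irreducibility it equals $c_a\pi_{\theta_a}$, where $c_a\ge0$ and $c:=\sum_ac_a\le L$.

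Fix $\blambda\in\Alt(\btheta)$. The record of the arms and hidden states up to time $\tau_\delta$ takes countably many values, and the probability of each is a product of initial and transition probabilities. Let $\Lambda$ be its log-likelihood ratio of $\btheta$ against $\blambda$. Then
\[
\E_\btheta[\Lambda]\le\kappa+\sum_{a,x,y}n_a(x)P_{\theta_a}(x,y)\log\frac{P_{\theta_a}(x,y)}{P_{\lambda_a}(x,y)},
\]
where $\kappa=\sum_a\max_{x:\,q_{\theta_a}(x)>0}|\log(q_{\theta_a}(x)/q_{\lambda_a}(x))|$ does not depend on $\delta$.

The record determines the event $\{\hat a=a^*(\btheta)\}$. This event has probability $r\ge1-\delta$ under $\btheta$, and probability $r'\le\delta$ under $\blambda$. The log-sum inequality states that $\sum_ir_i\log(r_i/r'_i)\ge(\sum_ir_i)\log(\sum_ir_i/\sum_ir'_i)$ for nonnegative summable sequences. Applied to the event and to its complement, it gives
\[
\E_\btheta[\Lambda]\ge r\log\frac r{r'}+(1-r)\log\frac{1-r}{1-r'}\ge(1-\delta)\log\frac1\delta-\log2 .
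\]
Combine the two bounds, divide by $\log\frac1\delta$, and pass to the limit along our sequence. We obtain $\sum_ac_a\KL{\theta_a}{\lambda_a}\ge1$ for every $\blambda\in\Alt(\btheta)$. So $c>0$, and the weights $w_a=c_a/c$ show that $T^*(\btheta)\le c\le L$.
\end{proof}

\section{Exponential Family of Stochastic Matrices}\label{app:family}

By \eqref{eq:path}, every state has a transition into $S_m$ and a transition into $S_M$. Evaluating \eqref{eq:eig} at a state where $v_\theta$ is smallest therefore gives
\begin{equation}\label{eq:Alower}
A(\theta)\ge\log p+\max(\theta m,\theta M).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:family}]
(a) Average \eqref{eq:llr} against $\pi_\theta(x)P_\theta(x,y)$. Both marginals are $\pi_\theta$, so $h$ cancels and
\begin{equation}\label{eq:bregman}
\KL{\theta}{\lambda}=A(\lambda)-A(\theta)-(\lambda-\theta)\mu(\theta).
\end{equation}
If this vanishes, then $P_\theta=P_\lambda$. Summing \eqref{eq:llr} around a closed path in $S_M$ and around one in $S_m$ then gives $(\lambda-\theta)M=A(\lambda)-A(\theta)=(\lambda-\theta)m$, so $\lambda=\theta$. For $\theta<\lambda$, both $\KL{\theta}{\lambda}$ and $\KL{\lambda}{\theta}$ are thus positive, which says that
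\[
\mu(\theta)<\frac{A(\lambda)-A(\theta)}{\lambda-\theta}<\mu(\lambda).
\]
So $\mu$ is strictly increasing. It is continuous because $\pi_\theta$ is, and hence $A'=\mu$.

For $\nu\in(m,M)$, \eqref{eq:Alower} shows that $\theta\nu-A(\theta)\to-\infty$ as $|\theta|\to\infty$. This function therefore has a maximizer, at which $\mu(\theta)=\nu$. Finally, a strictly increasing map from $\R$ to $[m,M]$ takes neither endpoint as a value.

(b) By \eqref{eq:Alower}, $A^*\le\log(1/p)$ on $[m,M]$. As a supremum of affine functions, $A^*$ is convex and lower semicontinuous. A finite convex function on a compact interval is also upper semicontinuous.

(c) We have $d(\nu,\lambda)=0$ exactly when $\lambda$ maximizes the concave function $\theta\mapsto\theta\nu-A(\theta)$, that is, when $\nu=\mu(\lambda)$. In particular $A^*(\mu(\theta))=\theta\mu(\theta)-A(\theta)$, so $d(\mu(\theta),\lambda)$ is the right side of \eqref{eq:bregman}.
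\end{proof}

\section{Concentration for Markov Chains}\label{app:conc}

\begin{proof}[Proof of Lemma~\ref{lem:ratio}]
By continuity, the ratios are bounded on bounded sets of $\theta$. By the symmetry $(f,\theta)\mapsto(-f,-\theta)$, it remains to treat large positive $\theta$.

Write $v=v_\theta$, and let $y^*$ maximize $e^{\theta f(y)}v(y)$. By \eqref{eq:Alower} and \eqref{eq:eig},
\[
p\,e^{\theta M}\max v\ \le\ e^{A(\theta)}\max v\ \le\ e^{\theta f(y^*)}v(y^*).
\]
Since $f(y^*)\le M$ and $v(y^*)\le\max v$, we read off that
\[
A(\theta)\le\theta M,\qquad v(y^*)\ge p\max v,\qquad \theta\,(M-f(y^*))\le\log(1/p).
\]
As $S$ is finite, the third inequality forces $y^*\in S_M$ for all large $\theta$. The first, together with \eqref{eq:eig}, shows that $v(x)\ge p\,v(y)$ whenever $y\in S_M$ and $P(x,y)>0$. Following the path \eqref{eq:path} from any $x$ to $y^*$, we get
\[
v(x)\ge p^{|S|-1}v(y^*)\ge p^{|S|}\max v .
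\]
So $C$ is finite. If $P$ is positive, comparing the sums \eqref{eq:eig} for two states term by term gives $v_\theta(y)/v_\theta(x)\le\max_zP(y,z)/P(x,z)$ for every $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
The product $\prod_{k=1}^nP_\lambda(X_{k-1},X_k)/P_\theta(X_{k-1},X_k)$ has mean one under $\Pr_\theta$. By \eqref{eq:llr}, and since $h(X_n)-h(X_0)\ge-2\log C$,
\[
\E_\theta\exp\Big(n\big[(\lambda-\theta)\bar Y_n-A(\lambda)+A(\theta)\big]\Big)\le C^2 .
\]
Let $\varphi(\lambda)=(\lambda-\theta)\nu-A(\lambda)+A(\theta)$. For $\lambda\ge\theta$, Markov's inequality gives $\Pr_\theta(\bar Y_n\ge\nu)\le C^2e^{-n\varphi(\lambda)}$. For $\lambda\le\theta$ we have $\varphi'(\lambda)=\nu-\mu(\lambda)\ge0$. Hence $\sup_{\lambda\ge\theta}\varphi(\lambda)=\sup_{\lambda\in\R}\varphi(\lambda)=d(\nu,\theta)$, which proves the bound. The lower tail is symmetric.
\end{proof}

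\section{Upper Bound on the Sample Complexity: the Track-and-Stop Strategy}\label{app:upper}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
Let $g_b(\bw)=J(w_1,\mu_1;w_b,\mu_b)$. By Lemma~\ref{lem:family} and \eqref{eq:identity} with $\lambda'=\lambda$,
\begin{equation}\label{eq:gb}
g_b(\bw)=\min_{\lambda\in\R}\{w_1d(\mu_1,\lambda)+w_bd(\mu_b,\lambda)\}.
\end{equation}
If $w_1+w_b>0$, the only minimizer is given by $\mu(\lambda)=(w_1\mu_1+w_b\mu_b)/(w_1+w_b)$.

The sum $\sum_aw_ad(\mu_a,\lambda_a)$ is continuous in $\blambda$, so we may take its infimum over the closure of $\Alt(\btheta)$, which is $\bigcup_{b\ne1}\{\blambda:\lambda_1\le\lambda_b\}$. On the $b$-th set the sum is at least $g_b(\bw)$, by \eqref{eq:J}. Equality holds when $\lambda_1=\lambda_b$ attains \eqref{eq:gb} and $\lambda_a=\theta_a$ for the other arms. This proves the formula.

By \eqref{eq:gb}, $g_b$ is concave, and it is positive exactly when $w_1w_b>0$. So the continuous function $G(\cdot,\bmu)$ has a positive maximum $g^*$ on $\Delta$, and every maximizer $\bw$ has positive coordinates. Moreover $g_b(\bw)=g^*$ for every $b\ne1$. Otherwise we could decrease $w_b$ slightly without changing $G$, and rescaling to total mass one would increase $G$.

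Let $\bw$ and $\tilde\bw$ be maximizers. By concavity so is their midpoint, and hence $g_b=g^*$ at all three points. Take the $\lambda$ that attains \eqref{eq:gb} at the midpoint. For this $\lambda$, the expression in braces is at least $g^*$ at both $\bw$ and $\tilde\bw$, and the two values average to $g^*$. So $\lambda$ attains \eqref{eq:gb} at both points, and the formula for the minimizer gives $w_b/w_1=\tilde w_b/\tilde w_1$. This holds for all $b$, so $\bw=\tilde\bw$.

Finally, if $\bmu^k\to\bmu$, then every limit point of $\bw^*(\bmu^k)$ maximizes $G(\cdot,\bmu)$, because $G$ is jointly continuous. By uniqueness and compactness, $\bw^*(\bmu^k)\to\bw^*(\bmu)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Fix $n$. The set of $\nu\in[\mu_a,M]$ with $n\,d(\nu,\theta_a)\ge u+\alpha\log n$ is compact. If it is nonempty, Theorem~\ref{thm:conc} at its least element shows that it contains $\bar Y^a_n$ with probability at most $C^2n^{-\alpha}e^{-u}$. The same holds on $[m,\mu_a]$, using the greatest element. Now sum over $n$, and use $\sum_{n\ge1}n^{-\alpha}\le\alpha/(\alpha-1)$.
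\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pathwise}]
\emph{Exploration.} We claim that $N_a(s)\ge\sqrt s/2$ for all $a$, once $s$ exceeds a constant depending only on $K$. Suppose that $N_a(s)<\sqrt s/2$, where $s$ is so large that $s\ge4K$ and $\sqrt s/2\le\sqrt{s/2}-K/2$. Then $a\in U_r$ for each of the $\lfloor s/2\rfloor$ integers $r\in[s/2,s)$. At each of them the rule selects an arm $b$ with $1\le N_b(r)\le N_a(r)<\sqrt s/2$. No pair $(b,N_b(r))$ is selected twice, so $\lfloor s/2\rfloor\le K\sqrt s/2$. This fails for large $s$, which proves the claim.

Now let $t\to\infty$, and consider the sample paths with $W\le t^{1/8}$. Each $o(1)$ below is bounded, on all these paths, by a nonrandom sequence tending to zero. Write $\bw^*=\bw^*(\bmu)$.

\emph{Means.} For large $t$ and all $s\in[\sqrt t,t]$, the claim and \eqref{eq:W} give
\[
d(\hat\mu_a(s),\theta_a)\le\frac{t^{1/8}+\alpha\log t}{t^{1/4}/2}=o(1).
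\]
The function $d(\cdot,\theta_a)$ is continuous on $[m,M]$ and vanishes only at $\mu_a$. Hence $\hat\bmu(s)=\bmu+o(1)$, and then $\hat\bw(s)=\bw^*+o(1)$ by Lemma~\ref{lem:weights}, uniformly over $s\in[\sqrt t,t]$.

\emph{Proportions.} Let $s+1$ be the last round up to $t$ in which arm $a$ is selected, so that $N_a(t)=N_a(s)+1$. If $s<\sqrt t$, or if $U_s\ne\emptyset$, then $N_a(s)<\sqrt t$. Otherwise $a$ maximizes $\hat w_b(s)-N_b(s)/s$ over $b$. These numbers sum to $K/s>0$, so $N_a(s)\le s\,\hat w_a(s)\le t\,(w^*_a+o(1))$. In all cases
\[
N_a(t)/t\le w^*_a+o(1).
\]
The left sides sum to $1-K/t$ and the $w_a^*$ sum to $1$. Therefore $\bN(t)/t=\bw^*+o(1)$.

\emph{Stopping.} For large $t$, arm $1$ has the largest sample mean. By homogeneity and continuity of $G$,
\[
\min_{b\ne1}Z_{1,b}(t)-2\alpha\log t
=t\,G\big(\bN(t)/t,\hat\bmu(t)\big)-2\alpha\log t
=t\Big(\frac1{T^*(\btheta)}+o(1)\Big).
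\]
So there is a nonrandom $t_1\ge2K$ such that the left side exceeds $t/T$ whenever $t\ge\max(t_1,W^8)$. The stopping condition then holds at every integer $t\ge\max(t_1,W^8,T\gamma)$, and we may take $t_0=t_1+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:PC}]
Fix $\btheta\in\bTheta$. Lemma~\ref{lem:tail} gives $\E_\btheta[W^8]<\infty$, so $\E_\btheta[\tau(\gamma)]<\infty$ by Lemma~\ref{lem:pathwise}.

Suppose that the strategy stops at time $t$ and outputs $b\ne1$. Then $\hat\mu_b(t)>\hat\mu_1(t)$, while $\theta_b<\theta_1$. By \eqref{eq:J} and \eqref{eq:W},
\begin{align*}
2\alpha\log t+\gamma<Z_{b,1}(t)
&\le N_b(t)\,d(\hat\mu_b(t),\theta_b)+N_1(t)\,d(\hat\mu_1(t),\theta_1)\\
&\le W_b+W_1+2\alpha\log t .
\end{align*}
Thus an error implies that $W_1+W_b>\gamma$ for some $b\ne1$.

For $\gamma=\gamma_\delta$, this forces $W>\log(KB/\delta)$. By Lemma~\ref{lem:tail} and a union bound, that event has probability at most $\delta$.

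For $\gamma=\gamma'_\delta$, Lemma~\ref{lem:tail} says that each of the independent variables $W_a-\log B$ is stochastically dominated by a standard exponential variable. A sum of two independent standard exponentials exceeds $u\ge0$ with probability $(1+u)e^{-u}$. So the error probability is at most $(K-1)(1+u_\delta)e^{-u_\delta}\le\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take expectations in Lemma~\ref{lem:pathwise} and divide by $\gamma$. Letting $\gamma\to\infty$, and then $T\downarrow T^*(\btheta)$, gives
\[
\limsup_{\gamma\to\infty}\frac{\E_\btheta[\tau(\gamma)]}{\gamma}\le T^*(\btheta).
\]
Every large $\gamma$ equals $\gamma'_\delta$ for some $\delta$, and $\gamma\sim\log\frac1\delta$ as $\gamma\to\infty$. So Proposition~\ref{prop:PC} and Theorem~\ref{thm:lower} give the matching bound on the limit inferior. Hence $\E_\btheta[\tau(\gamma)]/\gamma\to T^*(\btheta)$. Both claims follow, since $\gamma_\delta\sim2\log\frac1\delta$ and $\gamma'_\delta\sim\log\frac1\delta$.
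\end{proof}

\end{appendices}
\end{document}
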